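# Dynamical quantum phase transitions in two and more dimensions: Pirogov–Sinai theory in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dynamical quantum phase transitions occur in non-integrable short-range spin systems in every dimension $d\ge2$, and that they survive all small periodic finite-range perturbations. For the quantum Ising model on $\mathbb Z^d$ in a weak transverse field we exhibit a product state whose Loschmidt rate function exists on an interval of times and has a kink there. The same holds for the quench from the polarized state to a strong transverse field on the kagome lattice. In both cases the zeros of the Loschmidt amplitude lie exponentially close to a curve that crosses the real time axis. For the polarized quench on $\mathbb Z^d$ we show that the zeros accumulate at a real time. The main tool is Pirogov–Sinai theory with complex, smoothly truncated contour weights.

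## 1. Introduction

### 1.1 Overview

A quantum spin system prepared in a state $\Psi$ and evolved with a Hamiltonian $H$ returns to $\Psi$ with amplitude $G(t)=\langle\Psi|e^{-itH}|\Psi\rangle$. Heyl, Polkovnikov and Kehrein [17] observed that $G$ behaves like a partition function. In the thermodynamic limit its complex zeros can reach the real time axis, and the decay rate of $|G(t)|$ per spin can become non-analytic in $t$. They called this a *dynamical quantum phase transition* and found it in the transverse-field Ising chain. The phenomenon has since been studied widely, also in experiments [16, 18].

A basic question is whether these transitions exist beyond solvable models, and whether they are stable under perturbations. Exact results rest on free fermions [17, 23] or on classical Hamiltonians [15]. First-order dynamical transitions were found in dynamical mean-field theory in [7]. For non-integrable short-range models the evidence is numerical or perturbative; see [1, 19, 21] for chains and [10, 13] for two dimensions. The general rigorous results point the other way: they exclude zeros at short times [25]. We know of no earlier proof of a transition in a non-integrable short-range model in dimension $d\ge2$.

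Here we answer both parts of the question affirmatively. The examples are Ising Hamiltonians with product initial states, and the transition persists under arbitrary small periodic finite-range changes of the Hamiltonian and of the state. No symmetry is assumed.

The key idea comes from the work of Biskup, Borgs, Chayes and Kotecký [2] on Lee–Yang zeros, which builds on [4, 5, 26]. They truncate complex contour weights smoothly, obtain differentiable metastable free energies, and write the torus partition function as a sum of exponentials with an exponentially small error. We show that near certain times $G(t)$ is a two-phase contour model of this kind, with time in the role of the magnetic field. The theorems of [2] concern classical finite-range Hamiltonians, whereas our weights have unbounded range and are small only in a narrow time window. We therefore prove the version that we need.

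The rest of this section defines the models. Section 2 states the results. Section 3 introduces contours, Section 4 carries out the Pirogov–Sinai analysis, and Section 5 proves the theorems.

### 1.2 Models of interest

Let $d\ge2$, $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. Points of $\mathbb T_L$ or $\mathbb Z^d$ are called *cells*, and each carries $n_0$ qubits. Distances between cells are taken in the maximum norm. Cells at distance one are *adjacent*, and connectedness refers to this relation. We write $B_x$ for the set of cells within distance one of $x$, and $\partial\Lambda$ for the set of cells at distance exactly one from $\Lambda$.

An *interaction of range $R\ge1$* is a sum $P=\sum_xP_x$ of translates of a fixed self-adjoint operator $P_0$ acting on the cells within distance $R$ of the origin. Its *strength* is $\|P_0\|$. Let $X_v,Z_v$ be the Pauli matrices of qubit $v$, and let $\langle uv\rangle$ run over nearest-neighbor qubits.

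*Ising model in a weak transverse field.* The qubits form the lattice $(\mathbb Z/2L\mathbb Z)^d$, the cell $x$ is $2x+\{0,1\}^d$, and
$$H=\sum_{\langle uv\rangle}Z_uZ_v+g\sum_vZ_v+P.\tag{1.1}$$
The main example is $P=h\sum_vX_v$. For $h\ne0$ this model has no local conserved quantity other than the energy [8].

*Ising model in a strong transverse field.* Here
$$H=\sum_vX_v+J\sum_{\langle uv\rangle}Z_uZ_v+P.\tag{1.2}$$
We consider (1.2) on the hypercubic lattice, with one qubit per cell, and on the kagome lattice. To describe the latter, take the honeycomb lattice in which the cell $x\in\mathbb Z^2$ contains two vertices $a_x,b_x$ and *owns* the three bonds joining $a_x$ to $b_x$, $b_{x+e_1}$ and $b_{x+e_2}$. The qubits sit on the bonds, and two of them are neighbors when their bonds share a vertex.

### 1.3 Loschmidt amplitude and dynamical transitions

The initial state will be $\Psi=e^{-iQ}\psi$, where $\psi$ is a product state and $Q$ is an interaction. The *Loschmidt amplitude* and its *rate function* are
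$$G_L(t)=\langle\Psi|e^{-itH}|\Psi\rangle,\qquad\lambda(t)=-\lim_{L\to\infty}\frac1{n_0N}\log|G_L(t)|^2 .$$
The function $G_L$ is entire. Existence of the limit is part of what has to be proved.

**Definition 1.** Let $\mathcal O\subset\mathbb C$ be an open disc with real center and let $I=\mathcal O\cap\mathbb R$. There is a *first-order transition in $\mathcal O$*, at the time $t_c\in I$, if the following holds.

1. The limit $\lambda$ exists and is real analytic on $I\setminus\{t_c\}$. It extends continuously to $t_c$, where its one-sided derivatives exist and satisfy $\lambda'(t_c-)>\lambda'(t_c+)$.
2. There is a $C^1$ curve $\mathcal G$ that meets $I$ only at $t_c$, and does so transversally. For large $L$, the zeros of $G_L$ in $\mathcal O$ are simple and lie within $O(e^{-L/2})$ of $\mathcal G$. Every point of $\mathcal G\cap\mathcal O$ lies within $O(L^{-d})$ of a zero.

## 2. Assumptions and results

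### 2.1 Assumptions

The transitions will be derived from a representation of $G_L$ by auxiliary spins $\sigma=\pm1$. These live on the vertices of either the honeycomb lattice or the nearest-neighbor lattice $\mathbb Z^d$. In the second case the cell $x$ contains the vertex $x$ and owns the bonds $\{x,x+e_i\}$. We use two properties of these graphs.

- **(G1)** Each bond has an endpoint in the cell that owns it. The vertices in $B_x$ span a connected subgraph.
- **(G2)** Each bond lies on two faces (squares or hexagons) with no other bond in common. Each face is contained in a cube of $2^d$ cells.

A bond is *broken* if its two spins differ. Let $m_x(\sigma)$ be the number of broken bonds owned by $x$. The *diameter* of a set of cells is the number of cells along a side of the smallest cube containing it. Let $\mathbb D_\rho=\{|z|<\rho\}$.

**Assumption P** (with constants $M\ge1$ and $0<r<1$). There are $t_0\in\mathbb R$, $\varrho>0$ and $\gamma\ne0$ such that, for large $L$ and all $z\in\mathbb D_1$,
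$$G_L(t_0+\varrho z)=\gamma^N\sum_\sigma\sum_{S\subset\mathbb T_L}\ \prod_{x\notin S}w_x(\sigma)\prod_{S'}A(S',\sigma).\tag{2.1}$$
Here $S'$ runs over the connected components of $S$, and the weights satisfy the following conditions.

1. They are analytic in $z$ and translation covariant. They depend only on the spins within distance one of $x$ and of $S'$, respectively. The weight $w_x$ is independent of $L$, and so is $A(S',\cdot)$ when $\operatorname{diam}S'\le L/4$.
2. $|w_x(\sigma)|\le Mr^{m_x(\sigma)}$ and $|A(S',\sigma)|\le r^{3|S'|}$.
3. The values $\theta_\pm$ of $w_x$ at $\sigma\equiv\pm1$ satisfy $|\theta_\pm|\ge1/M$. An analytic branch $\Phi_0$ of $\log(\theta_+/\theta_-)$ satisfies $\operatorname{Re}\Phi_0(0)=0$. For some $\kappa\in\mathbb C$,
$$|\operatorname{Re}\kappa|\ge r^2\qquad\text{and}\qquad|\Phi_0'-\kappa|\le\tfrac14|\operatorname{Re}\kappa|\ \text{ on }\mathbb D_1 .$$

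### 2.2 Main results

The first theorem concerns weak transverse fields, in every dimension and for every longitudinal field.

**Theorem A.** *Let $d\ge2$ and $g\in\mathbb R$. There are a product state $\psi$ of period two and a disc $\mathcal O$ with the following property. For every $R$ there is $\delta>0$ such that, for all interactions $P,Q$ of range $R$ and strength at most $\delta$, the Hamiltonian (1.1) with initial state $e^{-iQ}\psi$ has a first-order transition in $\mathcal O$. The disc can be chosen inside any neighborhood of $\pi/(2|g|+4d-4)$.*

The next two theorems concern the quench from the polarized state $|{\uparrow}\cdots{\uparrow}\rangle$ to a strong field. We put $t_n=(n+\frac12)\pi$.

**Theorem B.** *Fix $n\ge0$ and $R$. For every sufficiently small real $J\ne0$ there is $\delta>0$ such that the following holds for all $P,Q$ of range $R$ and strength at most $\delta$. The Hamiltonian (1.2) on the kagome lattice, with initial state $e^{-iQ}|{\uparrow}\cdots{\uparrow}\rangle$, has a first-order transition in a disc centered at $t_n$. As $J\to0$,*
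$$t_c=t_n+o(|J|^{1/2}),\qquad\lambda'(t_c-)-\lambda'(t_c+)=\frac{2+o(1)}{\sqrt{|J|\,t_n}} .$$

**Theorem C.** *Fix $d\ge2$, $n\ge0$ and $R$, and consider the quench of Theorem B on the hypercubic lattice. For every sufficiently small real $J\neq0$ there is $\delta>0$ such that the following holds for all $P,Q$ of range $R$ and strength at most $\delta$. There is a real time $t_c=t_n+O(|J|^{1/2})$ such that, in every neighborhood of $t_c$, the number of zeros of $G_L$ is unbounded as $L\to\infty$.*

Theorems A and B follow from a general criterion.

**Theorem D.** *For every $d\ge2$ and $M$ there is $r_0>0$ such that Assumption P with $r\le r_0$ implies a first-order transition in $t_0+\varrho\,\mathbb D_{1/4}$. If $t_c=t_0+\varrho z_c$, then*
$$\lambda'(t_c-)-\lambda'(t_c+)=\frac2{n_0\varrho}\Big(|\operatorname{Re}\Phi_0'(z_c)|+O(r^2)\Big).$$

### 2.3 Discussion

A kink can be produced more simply by starting from a superposition of two macroscopically distinct states, or by adding the return probabilities to two such states [14]. Two separately analytic exponentials then compete. In Theorems A and B there is a single amplitude, and the initial state may be a product state. The two phases appear only during the evolution, and each contains droplets of the other.

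In Theorem A the phases come from destructive interference on qubits that lie between two other qubits. This is Fisher's decoration transformation [12] at an imaginary coupling. In Theorem B the amplitude is close to a monomer–dimer partition function. The phases are the two values of a spin dual to the parity constraint on kagome dimer coverings [11].

For free fermions in two dimensions the zeros typically fill areas and the rate function has no kink [23]. Theorem A shows that curves of zeros and kinks occur on an open set of interacting models.

The results are perturbative and concern windows of time. Theorem C is weaker than Theorems A and B: it does not assert that $\lambda$ exists or has a kink, and its proof uses tori of both parities. That proof is an integrality argument in the spirit of Lieb, Schultz and Mattis [22].

## 3. Contour models and cluster expansion

Throughout Sections 3 and 4 we suppose that Assumption P holds, and $C$ denotes constants depending only on $d$ and $M$. We define $\tau$ and $\epsilon$ by
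$$e^{-2\tau}=8M\,r^{3^{-d-1}},\qquad\epsilon=r^2e^{-\tau/2}.$$
We take $r$ so small that $\tau$ exceeds all the constants that occur.

### 3.1 Contours and Peierls' condition

For a term $(\sigma,S)$ of (2.1), let
$$D=S\cup\{x:\sigma\text{ is not constant on }B_x\}.$$
Each cell $x\notin D$ has a *label* $\ell_x=\pm$, the value of $\sigma$ on $B_x$. Adjacent cells outside $D$ have equal labels.

A *contour* is a finite nonempty connected set $Y$ of cells, together with labels on $\partial Y$ that agree on adjacent cells. Its weight $\rho(Y)$ is the sum of $\prod_{x\in Y\setminus S}w_x\prod_{S'}A(S',\sigma)$ over all $S\subset Y$ and all spins on $Y$, extended to $\partial Y$ by the labels, such that:

- every $x\in Y$ belongs to $S$ or has $\sigma$ non-constant on $B_x$;
- $\sigma=\ell_y$ on every cell of $Y$ adjacent to a cell $y\in\partial Y$.

Once $D$ and the labels are fixed, the remaining sums in (2.1) factorize over the components $Y$ of $D$. Thus
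$$\gamma^{-N}G_L=\sum_{D,\ell}\ \prod_{x\notin D}\theta_{\ell_x}\prod_Y\rho(Y),\tag{3.1}$$
where $\ell$ is constant on each component of $\mathbb T_L\setminus D$.

**Lemma 3.1.** *Each $\rho(Y)$ is analytic in $\mathbb D_1$, and $|\rho(Y)|\le r^2e^{-2\tau|Y|}$.*

*Proof.* The sum defining $\rho(Y)$ has at most $8^{|Y|}$ terms. Each is bounded by $M^{|Y|}r^k$, where $k=3|S|+\sum_{x\in Y\setminus S}m_x(\sigma)$.

A broken bond inside $Y\cup\partial Y$ has no endpoint in $\partial Y$, so its owner lies in $Y$. By (G1), every cell of $Y$ is therefore within distance one of a cell of $Y$ that belongs to $S$ or owns a broken bond. Hence $k\ge3^{-d}|Y|$.

We also have $k\ge3$. This is clear if $S\ne\emptyset$. Otherwise there is a broken bond, and each of the two faces in (G2) contains another one. It follows that $r^k\le r^2r^{k/3}$, which gives the bound. $\square$

### 3.2 Partition functions

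We use a standard fact [24]: if $Y\subset\mathbb Z^d$ is finite and connected, then each component of its complement meets $\partial Y$ in a connected set. A contour in $\mathbb Z^d$ thus assigns one label to each such component.

We call $Y$ a *$q$-contour* if the infinite component has label $q$. Let $\operatorname{Int}_\pm Y$ be the union of the finite components with label $\pm$. Put
$$V(Y)=Y\cup\operatorname{Int}_+Y\cup\operatorname{Int}_-Y,\qquad\overline V(Y)=V(Y)\cup\partial V(Y).$$
Every lattice line through a cell of $V(Y)$ meets $Y$. Hence
$$\operatorname{diam}Y\le|Y|,\qquad|V(Y)|\le|Y|\operatorname{diam}Y,\qquad\partial\operatorname{Int}_\pm Y\subset Y.\tag{3.2}$$
At most $C^k$ contours have $|Y|=k$ and contain a given cell in $\overline V(Y)$.

We say that $Y$ is *in* $\Lambda$ if $\overline V(Y)\subset\Lambda$. Two contours are *compatible* if they are at distance at least two. In that case either one is in an interior of the other, or their volumes $V(\cdot)$ are at distance at least two. In the latter case they are *mutually external*.

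For finite $\Lambda$ define recursively
$$\Xi_q(\Lambda)=\sum_\Gamma\theta_q^{|\Lambda\setminus V(\Gamma)|}\prod_{Y\in\Gamma}W(Y),\qquad W(Y)=\rho(Y)\,\Xi_+(\operatorname{Int}_+Y)\,\Xi_-(\operatorname{Int}_-Y).\tag{3.3}$$
Here $\Gamma$ runs over families of mutually external $q$-contours in $\Lambda$, and $V(\Gamma)$ is the union of their volumes. These functions are analytic in $z$.

On the torus, a contour is *short* if its diameter is at most $L/4$, and *long* otherwise. Short contours lift to $\mathbb Z^d$. For $\Lambda\subset\mathbb T_L$ we define $\Xi_q(\Lambda)$ by (3.3), using short contours only.

Let $\mathcal N$ be the union of the long contours in a term of (3.1). Removing the volumes of the outermost short contours does not disconnect any component of $\mathbb T_L\setminus\mathcal N$, because each $\partial V(Y)$ is connected. So each component has one label. Summing over the short contours gives
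$$\gamma^{-N}G_L=\Xi_+(\mathbb T_L)+\Xi_-(\mathbb T_L)+\sum_{\mathcal N\ne\emptyset}\ \sum_{\text{labels}}\Xi_+(\Lambda_+)\,\Xi_-(\Lambda_-)\prod_{Y\subset\mathcal N}\rho(Y),\tag{3.4}$$
where $\Lambda_\pm$ is the union of the components with label $\pm$.

### 3.3 Cluster expansion

We use the theorem of Kotecký and Preiss [20]; see also [2, Section 3.3]. Suppose that polymer weights $K$ and a function $\alpha\ge0$ satisfy
$$\sum_{Y'\not\sim Y}|K(Y')|e^{\alpha(Y')}\le\alpha(Y)\quad\text{for all }Y,$$
where $\not\sim$ denotes incompatibility. Then every finite polymer partition function is nonzero. Its logarithm is the absolutely convergent sum $\sum_{\mathcal C}a^{\mathrm T}(\mathcal C)K^{\mathcal C}$ over clusters, where $K^{\mathcal C}$ is the product of the weights in $\mathcal C$. Moreover, $\sum_{\mathcal C\not\sim Y}|a^{\mathrm T}(\mathcal C)K^{\mathcal C}|\le\alpha(Y)$.

For a cluster of $q$-contours, let $\|\mathcal C\|$ be the sum of the sizes $|Y|$, with multiplicity. Let $\overline V(\mathcal C)$ be the union of the sets $\overline V(Y)$; it is connected. Apply the theorem with weights $e^{-\tau|Y|/2}$ and $\alpha(Y)=|Y|$. Add one polymer of weight zero and with $\alpha=1$, incompatible with $Y$ when $x\in\overline V(Y)$. This gives, on $\mathbb Z^d$ and on the torus,
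$$\sum_{\mathcal C:\,x\in\overline V(\mathcal C)}|a^{\mathrm T}(\mathcal C)|\,e^{-\tau\|\mathcal C\|/2}\le1.\tag{3.5}$$

## 4. Pirogov–Sinai analysis

### 4.1 Truncated contour weights

Fix a smooth $\chi:\mathbb C\to\mathbb C$ with $\chi(w)=w$ for $|w|\le1$ and $\chi(w)=0$ for $|w|\ge2$. For a $q$-contour $Y$ write $I=\operatorname{Int}_{-q}Y$. By induction on $|V(Y)|$ define
$$K_q(Y)=\rho(Y)\,\theta_q^{-|Y|}\,e^{|Y|}\,\chi\Big(e^{-|Y|}\,\frac{\Xi_{-q}(I)}{\Xi_q'(I)}\Big),\qquad\Xi'_q(\Lambda)=\theta_q^{|\Lambda|}\sum_\Gamma\prod_{Y\in\Gamma}K_q(Y).\tag{4.1}$$
The last sum is over all compatible families of $q$-contours in $\Lambda$. Lemma 3.1 gives
$$|K_q(Y)|\le r^2e^{-\tau|Y|}.$$
The cluster expansion therefore shows that $\Xi_q'\ne0$ at every step, so the definition makes sense. Each $K_q(Y)$ is a smooth function of $(\operatorname{Re}z,\operatorname{Im}z)$.

Summing over the inner contours shows that $\Xi'_q(\Lambda)$ is given by the first formula in (3.3), with $W$ replaced by
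$$W'(Y)=\theta_q^{|Y|}K_q(Y)\,\Xi_q'(\operatorname{Int}_+Y)\,\Xi_q'(\operatorname{Int}_-Y).$$

### 4.2 Metastable free energies

Define
$$s_q=\sum_{\mathcal C:\,0\in\overline V(\mathcal C)}\frac{a^{\mathrm T}(\mathcal C)K_q^{\mathcal C}}{|\overline V(\mathcal C)|},\qquad\zeta_q=\theta_qe^{s_q},\qquad\zeta=\max_q|\zeta_q|,\qquad a_q=\log\frac{\zeta}{|\zeta_q|}.$$
By (3.5), $|s_q|\le\epsilon$. Only clusters for which $\overline V(\mathcal C)$ meets $\partial\Lambda$ contribute to $\log(\Xi_q'(\Lambda)/\zeta_q^{|\Lambda|})$. Hence
$$\big|\log\big(\Xi_q'(\Lambda)/\zeta_q^{|\Lambda|}\big)\big|\le\epsilon|\partial\Lambda|.\tag{4.2}$$
For $\Lambda\subset\mathbb T_L$ we must add $\eta_L=2Ne^{-\tau L/8}$ to the right side. This accounts for the clusters with $\|\mathcal C\|>L/4$, the only ones that can differ between $\mathbb T_L$ and $\mathbb Z^d$.

Call a $q$-contour *stable* if $a_q\operatorname{diam}Y\le\frac12$, and *unstable* otherwise.

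**Proposition 4.1.** *The following holds for all $z\in\mathbb D_1$ and $q=\pm$.*

1. *If $Y$ is a stable $q$-contour, then the argument of $\chi$ in (4.1) has modulus at most one, and $W'(Y)=W(Y)$.*
2. *For every finite $\Lambda\subset\mathbb Z^d$, $\ |\Xi_q(\Lambda)|\le\zeta^{|\Lambda|}e^{\epsilon|\partial\Lambda|}$.*

*In particular, $\Xi_q=\Xi_q'$ whenever $a_q=0$.*

*Proof.* We use induction on $n$, proving (1) for $|V(Y)|=n$ and then (2) for $|\Lambda|=n$.

Let $Y$ be stable. All $q$-contours in its interior are stable and have smaller volume, so $\Xi_q=\Xi_q'$ on $\operatorname{Int}_\pm Y$. By (2), (4.2) and (3.2),
$$|\Xi_{-q}(I)/\Xi_q'(I)|\le e^{a_q|I|+2\epsilon|Y|}\le e^{|Y|}.$$
Thus $\chi$ acts as the identity, and (1) follows.

For (2), write $W=W'+(W-W')$ in (3.3) and sum over the contours that carry $W'$. This gives
$$\Xi_q(\Lambda)=\sum_\Gamma\Xi_q'\big(\Lambda\setminus V(\Gamma)\big)\prod_{Y\in\Gamma}\big(W(Y)-W'(Y)\big),\tag{4.3}$$
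where $\Gamma$ now runs over families of mutually external unstable $q$-contours in $\Lambda$.

The induction hypothesis, (4.2) and $\zeta\ge1/(2M)$ bound both $|W(Y)|$ and $|W'(Y)|$ by $\zeta^{|V(Y)|}(Ce^{-\tau})^{|Y|}$. The boundary of $\Lambda\setminus V(\Gamma)$ lies in the union of $\partial\Lambda$ and the contours of $\Gamma$. With $a=a_q$, the term of $\Gamma$ in (4.3) is therefore at most
$$\zeta^{|\Lambda|}e^{\epsilon|\partial\Lambda|}\;e^{-a|\Lambda\setminus V(\Gamma)|}\prod_{Y\in\Gamma}e^{-3\tau|Y|/4}.\tag{4.4}$$
It remains to show that
$$T(\Lambda):=\sum_\Gamma e^{-a|\Lambda\setminus V(\Gamma)|/2}\prod_{Y\in\Gamma}e^{-\tau|Y|/2}\le1,\tag{4.5}$$
where we allow all families of unstable $q$-contours with disjoint volumes contained in $\Lambda$. This is a version of the main lemma of Zahradník [26].

If $a=0$, no contour is unstable and (4.5) is trivial. If $a>0$, unstable contours have $|Y|>1/(2a)$, so for each cell $x$,
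$$\beta:=\sum_{Y\text{ unstable}:\ x\in V(Y)}e^{-\tau|Y|/2}\le e^{-\frac\tau4\max\{1,1/(2a)\}}\le1-e^{-a/2}.$$
Fix $x\in\Lambda$. Either $x\notin V(\Gamma)$, or $x$ belongs to exactly one volume. Induction on $|\Lambda|$ then gives $T(\Lambda)\le e^{-a/2}+\beta\le1$. $\square$

### 4.3 Differentiability of free energies

We write $|\nabla f|$ for the norm of the real differential of $f$.

**Proposition 4.2.** *The function $s_q$ is $C^1$ on $\mathbb D_{1/2}$, with $|\nabla s_q|\le\epsilon$. It is analytic where $|\zeta_q|>|\zeta_{-q}|$.*

*Proof.* Let $R_n=\frac12+\frac1{n+4}$. We show by induction on $n=|V(Y)|$ that
$$|\nabla K_q(Y)|\le r^2e^{-\tau|Y|}\quad\text{on }\mathbb D_{R_n}.\tag{4.6}$$
Contours in $I$ have volume less than $n$. The induction hypothesis, (3.5) and Cauchy's estimate for $\theta_\pm$ give
$$|\nabla\log\Xi_\pm'(I)|\le Cn\quad\text{on }\mathbb D_{R_{n-1}}.$$
Put $F=\max_\pm|\Xi'_\pm(I)|$. Proposition 4.1(2) and (4.2) give $|\Xi_{-q}(I)|\le e^{2\epsilon|Y|}F$. On a disc of radius $R_{n-1}-R_n$ about a point of $\mathbb D_{R_n}$, the function $F$ varies by at most a factor $C$. Since $\Xi_{-q}(I)$ is analytic, Cauchy's estimate yields
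$$|\partial_z\Xi_{-q}(I)|\le Cn^2e^{2\epsilon|Y|}F\quad\text{on }\mathbb D_{R_n}.$$

Where the argument of $\chi$ in (4.1) has modulus greater than two, $K_q(Y)$ vanishes locally. Elsewhere we claim that
$$F\le2e^{|Y|}|\Xi_q'(I)|.$$
If $a_q=0$, this follows from (4.2). If $a_q>0$, then $a_{-q}=0$, so $\Xi'_{-q}(I)=\Xi_{-q}(I)$, and the claim is the assumed bound on the argument of $\chi$.

The argument of $\chi$ therefore has gradient at most $C^{|Y|}n^2$. Now use $n\le|Y|^2$, Lemma 3.1, and Cauchy's estimates for $\rho(Y)$ and $\theta_q$. We obtain $|\nabla K_q(Y)|\le r^2C^{|Y|}e^{-2\tau|Y|}$, which proves (4.6).

By (4.6) and (3.5), the series for $s_q$ can be differentiated term by term on $\mathbb D_{1/2}$, with the stated bound. On the open set where $|\zeta_q|>|\zeta_{-q}|$, Proposition 4.1 gives
$$K_q(Y)=\rho(Y)\theta_q^{-|Y|}\,\Xi_{-q}(I)/\Xi_q(I).$$
These functions are analytic, and hence so is $s_q$. $\square$

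### 4.4 The amplitude on the torus

**Proposition 4.3.** *Uniformly in $z\in\mathbb D_1$,*
$$\gamma^{-N}G_L(t_0+\varrho z)=\zeta_+^N+\zeta_-^N+O(e^{-L})\,\zeta^N.\tag{4.7}$$

*Proof.* The relations (4.3)–(4.5) hold for $\Lambda\subset\mathbb T_L$, with an extra factor $e^{\eta_L}$ in (4.4). In particular, $|\Xi_q(\Lambda)|\le\zeta^{|\Lambda|}e^{\epsilon|\partial\Lambda|+\eta_L}$.

In the last sum of (3.4), the boundaries $\partial\Lambda_\pm$ lie in $\mathcal N$, and there are at most $C^{|\mathcal N|}$ labelings. The contribution of a set $\mathcal N$ is thus at most $\zeta^Ne^{2\eta_L}e^{-\tau|\mathcal N|}$. Each component of $\mathcal N$ has more than $L/4$ cells, so the whole sum is at most
$$\zeta^Ne^{2\eta_L}\big(\exp(Ne^{-\tau L/8})-1\big)=O(e^{-L})\,\zeta^N .$$

Next take $\Lambda=\mathbb T_L$ in (4.3). The term $\Gamma=\emptyset$ equals $\zeta_q^N(1+O(e^{-L}))$ by (4.2). If there are other terms, then $a_q>2/L$. By (3.2), short contours satisfy $|Y|\ge4|V(Y)|/L$. Hence
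$$e^{-a_q|\mathbb T_L\setminus V(\Gamma)|/2}\prod_{Y\in\Gamma}e^{-\tau|Y|/4}\le e^{-N/L}\le e^{-L},$$
where we used $d\ge2$. Extracting this factor from (4.4) and applying (4.5) bounds the other terms by $O(e^{-L})\zeta^N$. $\square$

## 5. Proofs of main results

### 5.1 The general criterion

*Proof of Theorem D.* Put $\Phi=\Phi_0+s_+-s_-$, so that $e^\Phi=\zeta_+/\zeta_-$. Assumption P(3) and Proposition 4.2 give
$$|\operatorname{Re}\Phi(0)|\le2\epsilon,\qquad|\nabla(\Phi-\kappa z)|\le\tfrac12|\operatorname{Re}\kappa|\quad\text{on }\mathbb D_{1/2}.\tag{5.1}$$
The derivative of $\operatorname{Re}\Phi$ in the real direction therefore has constant sign and modulus at least $\frac12|\operatorname{Re}\kappa|$. So $\{\operatorname{Re}\Phi=0\}$ is a $C^1$ curve. It crosses the real axis once, transversally, at a point $z_c$ with $|z_c|\le4e^{-\tau/2}<\frac14$.

For real $z\ne z_c$, Proposition 4.3 shows that the limit $\lambda$ exists and
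$$\lambda(t_0+\varrho z)=-\frac2{n_0}\Big(\log|\gamma|+\max_\pm\log|\zeta_\pm(z)|\Big).$$
By Proposition 4.2 this is real analytic on each side of $z_c$. Both functions in the maximum are $C^1$, and their difference $\operatorname{Re}\Phi$ has nonzero slope at $z_c$. This proves Definition 1(1) and the formula for the jump.

We locate the zeros as in [3]. From here on, constants may depend on $\kappa$. By (5.1) and the contraction principle, $\Phi$ maps each closed disc of radius $\rho$ in $\mathbb D_{1/2}$ onto a set containing the disc of radius $|\kappa|\rho/2$ about the image of its center. Call $z_*$ an *approximate zero* if $e^{N\Phi(z_*)}=-1$. Approximate zeros lie on the curve, and every point of the curve in $\mathbb D_{1/4}$ is within $O(1/N)$ of one.

At a zero of $G_L$ in $\mathbb D_{1/4}$, (4.7) gives $1+e^{N\Phi}=O(e^{-L})$. Such a zero is therefore within $O(e^{-L}/N)$ of an approximate zero.

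Conversely, let $z_*\in\mathbb D_{1/3}$ be an approximate zero. On the circle $|z-z_*|=e^{-L/2}/N$, (4.7) and (5.1) give
$$(\gamma\zeta_-)^{-N}G_L=-N\kappa(z-z_*)(1+E),\qquad|E|\le\tfrac12+o(1).$$
The function $\zeta_-$ is continuous and nonzero in the disc, so $G_L$ has winding number one on this circle. It thus has exactly one zero inside, counted with multiplicity. This proves Definition 1(2). $\square$

### 5.2 Expansion of the propagator

The following expansion is the real-time form of one used for quantum perturbations in equilibrium [6, 9]. Write $H=H_0+\sum_jP_j$ and $Q=\sum_jQ_j$, with $\|P_j\|,\|Q_j\|\le\delta_j\le1$. Here $H_0$ is either $\sum X_v$ or the classical part of (1.1).

In both cases $H_0$ is a sum of commuting local terms. For complex $s$ in a bounded set, $e^{isH_0}P_je^{-isH_0}$ and $e^{isH_0}Q_je^{-isH_0}$ therefore have norm at most $C\delta_j$ and act on a fixed finite set $\operatorname{supp}j$ of qubits. In the rest of the paper, $C$ may depend on $d,g,n,R$, but not on $r,J,L$.

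Let $\operatorname{supp}F=\bigcup_{j\in F}\operatorname{supp}j$ for a set $F$ of indices. The *components* of $F$ are defined by overlap of supports.

**Lemma 5.1.** *For $t$ in a bounded set,*
$$G_L(t)=\sum_F\langle\psi|e^{-itH_0}U_F|\psi\rangle,$$
*where $U_F$ is analytic in $t$, acts on $\operatorname{supp}F$, and is the product of the operators $U_{F'}$ over the components $F'$ of $F$. Moreover, $\|U_F\|\le\prod_{j\in F}C\delta_j$.*

*Proof.* We have $G_L=\langle\psi|e^{-itH_0}U|\psi\rangle$, where
$$U=\big(e^{itH_0}e^{iQ}e^{-itH_0}\big)\big(e^{itH_0}e^{-itH}\big)e^{-iQ}.$$
Expand the outer factors in power series and the middle one in its Dyson series. Let $U_F$ be the sum of the terms in which exactly the indices of $F$ occur. The expansion is dominated term by term by that of $\exp(C\sum_j\delta_j)$. Hence $\|U_F\|\le\prod_{j\in F}(e^{C\delta_j}-1)$.

Let $U^{(E)}$ denote $U$ with only the indices in $E$ retained. Then $U_F=\sum_{E\subset F}(-1)^{|F\setminus E|}U^{(E)}$. The operator $U^{(E)}$ factorizes over subsets with disjoint supports, and so does $U_F$. $\square$

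### 5.3 Weak transverse field

*Proof of Theorem A.* By a global spin flip we may assume $g\ge0$. Put $b=g+2(d-1)\ge2$ and $t_*=\pi/(2b)$. For small $r$ let
$$t_0=t_*+8r,\qquad t=t_0+rz .$$
Call the sites $2x$ *nodes*, the sites $2x+e_i$ *links*, and all other sites *frozen*. The neighbors of a link are two nodes and $2(d-1)$ frozen sites. The neighbors of a node are links. In the state $\psi$:

- frozen qubits are in $|{\uparrow}\rangle$;
- links are in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$;
- nodes are in $\sqrt{p_+}\,|{\uparrow}\rangle+\sqrt{p_-}\,|{\downarrow}\rangle$.

The probabilities $p_\pm$ are fixed by
$$p_+|\cos(b+2)t_0|^d=p_-|\cos(b-2)t_0|^d.\tag{5.2}$$
Since $\cos(b\pm2)t_*=\mp\sin(\pi/b)\ne0$, they tend to $\frac12$ as $r\to0$.

Apply Lemma 5.1 with the cells as indices, taking $\operatorname{supp}x$ to consist of the cells within distance $R+1$ of $x$. For a set $S$ of cells let $U^S$ be the sum of $U_F$ over all $F$ with $\operatorname{supp}F=S$. It factorizes over the connected components $S'$ of $S$. For small $\delta$,
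$$\|U^{S'}\|\le2^{|S'|}(C\delta)^{|S'|/(2R+3)^d}.$$

Insert the eigenbasis of the $Z_v$ to the left of $U^S$. The bra $\langle\psi|$ forces all frozen spins to be up. Let $\sigma_x$ be the node spins and $s_{x,i}$ the link spins. On these configurations
$$H_0=\sum_xh_x,\qquad h_x=E_0+g\sigma_x+\sum_{i=1}^ds_{x,i}(b+\sigma_x+\sigma_{x+e_i}),$$
with a real constant $E_0$. Summing over the link spins gives (2.1), with $\gamma=1$ and
$$w_x(\sigma)=p_{\sigma_x}e^{-it(E_0+g\sigma_x)}\prod_{i=1}^d\cos t(b+\sigma_x+\sigma_{x+e_i}),$$
$$A(S',\sigma)=\sum_s\langle\psi_{S'}|\sigma,s\rangle\,e^{-it\sum_{x\in S'}h_x}\,\langle\sigma,s|U^{S'}|\psi_{S'}\rangle .$$
The last sum is over the link spins in $S'$, and $|\sigma,s\rangle$ is the corresponding basis vector on $S'$, with frozen spins up.

A broken bond contributes the factor $\cos bt=O(r)$. So the bounds on $w_x$ and $\theta_\pm$ in Assumption P hold for all small $r$, with $M=M(d,g)$. By (5.2), $\operatorname{Re}\Phi_0(0)=0$. Furthermore,
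$$\Phi_0'(z)=r\big(f(t)-2ig\big),\qquad f(t)=d\big[(b-2)\tan(b-2)t-(b+2)\tan(b+2)t\big].$$
Take $\kappa=r(f(t_0)-2ig)$. There are two cases.

- If $b>2$, then $f(t_*)=2db\cot(\pi/b)>0$. So $\operatorname{Re}\kappa$ is of order $r$, while $\Phi_0'-\kappa=O(r^2)$.
- If $b=2$, then $d=2$, $g=0$ and $f(t)=-8\tan4t=-32r(8+z)+O(r^3)$. So $\kappa=-256r^2+O(r^4)$, while $|\Phi_0'-\kappa|\le32r^2+O(r^4)$.

In both cases Assumption P(3) holds for small $r$. Fix such an $r\le r_0$; this determines $\psi$ and $\mathcal O$. Finally, $|A(S',\sigma)|\le C^{|S'|}\|U^{S'}\|\le r^{3|S'|}$ once $\delta$ is small enough. Theorem D applies. $\square$

### 5.4 Strong transverse field

The first step is common to Theorems B and C. Apply Lemma 5.1 with $H_0=\sum X_v$ and two kinds of indices. An edge $\langle uv\rangle$ carries the term $JZ_uZ_v$ and has support $\{u,v\}$. A cell $x$ carries $P_x,Q_x$, and its support consists of the $\nu=n_0(2R+1)^d$ qubits within distance $R$ of it. We choose $\delta=|J|^\nu$.

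A qubit outside $\operatorname{supp}F$ contributes $\langle{\uparrow}|e^{-itX}|{\uparrow}\rangle=\cos t$. Therefore
$$G_L(t)=\sum_F(\cos t)^{n_0N-|\operatorname{supp}F|}\prod_{F'}\alpha(F'),\tag{5.3}$$
where $F'$ runs over the components of $F$, and $\alpha(F')$ is the polarized expectation of $e^{-it\sum X_v}U_{F'}$ on $\operatorname{supp}F'$. If $F'$ consists of $k$ edges and $l$ cells, then
$$|\alpha(F')|\le C^{k+l}|J|^{k+\nu l},\qquad|\operatorname{supp}F'|\le1+k+(\nu-1)l.\tag{5.4}$$
For a single edge $e$ we use $\langle{\uparrow}|e^{-i(t-s)X}Ze^{-isX}|{\uparrow}\rangle=\cos(t-2s)$. The first Dyson term gives
$$\alpha(\{e\})=-iJ\int_0^t\cos^2(t-2s)\,ds+O(J^2)=-iJ\Big(\frac t2+\frac{\sin2t}4\Big)+O(J^2).\tag{5.5}$$

*Proof of Theorem B.* Choose $\omega$ with $\omega^2=-iJt_n/2$, and put
$$t=t_n+r|\omega|z,\qquad\mu=\omega^{-1}\cos t .$$
Then $\mu=\xi rz+O(r|J|)$, where $|\xi|=1$ and $|\operatorname{Re}\xi|=2^{-1/2}$. The same estimate holds after differentiating in $z$.

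Let $\tilde\alpha(F')=\omega^{-|\operatorname{supp}F'|}\alpha(F')$, except that for a single edge we subtract $1$ from this value. By (5.4) and (5.5),
$$|\tilde\alpha(F')|\le(C|J|^{1/4})^{|F'|}.$$
The subtracted terms are dimers of weight one. So (5.3) becomes
$$G_L=\omega^{3N}\sum_F\mathcal M(\operatorname{supp}F)\prod_{F'}\tilde\alpha(F').$$
Here $\mathcal M(E)$ is the sum over matchings of the kagome lattice with the qubits of $E$ removed, with weight $\mu$ for each unmatched qubit.

Let $v',v''$ be the endpoints of the honeycomb bond carrying the qubit $v$. We claim that
$$\mathcal M(E)=4^{-N}\sum_\sigma\prod_{v\notin E}(\mu+\sigma_{v'}+\sigma_{v''}).\tag{5.6}$$
On expanding the product, each qubit selects either $\mu$ or one of its two endpoints. A term survives the average exactly when every vertex is selected an even number of times. Vertices have degree three, so this number is zero or two. Joining the two qubits that select the same vertex gives a bijection with matchings, which proves (5.6).

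Let $S$ be the set of cells that meet $\operatorname{supp}F$. The cells meeting the support of any one index form a connected set, so the sum over $F$ factorizes over the components of $S$. We obtain (2.1), with $\gamma=\omega^3$ and
$$w_x=\frac14\prod_{v\text{ in }x}(\mu+\sigma_{v'}+\sigma_{v''}),$$
$$A(S',\sigma)=4^{-|S'|}\sum_F\ \prod_{F'}\tilde\alpha(F')\prod_{v\text{ in }S',\ v\notin\operatorname{supp}F}(\mu+\sigma_{v'}+\sigma_{v''}).$$
The last sum runs over the $F$ whose support meets exactly the cells of $S'$. There are at most $C^{|S'|}$ of them, and each has $|F|\ge|S'|/(2R+1)^2$. Hence $|A(S',\sigma)|\le r^{3|S'|}$ once $J$ is small in terms of $r$.

A broken bond contributes $\mu=O(r)$, and $\theta_\pm=\frac14(\mu\pm2)^3$. Thus $M$ can be taken to be an absolute constant, and
$$\Phi_0=i\pi+3\log\frac{2+\mu}{2-\mu},\qquad\Phi_0'=3\xi r\big(1+O(r^2+|J|)\big).$$
Assumption P holds with $\kappa=3\xi r$, and Theorem D gives the transition.

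We may let $r\to0$ slowly as $J\to0$. Then $|t_c-t_n|\le r|\omega|=o(|J|^{1/2})$, and the jump equals
$$\frac2{3r|\omega|}\cdot\frac{3r}{\sqrt2}\,(1+o(1))=\frac{2+o(1)}{\sqrt{|J|t_n}} .\qquad\square$$

*Proof of Theorem C.* Write $u=t-t_n$. Dividing (5.3) by $(\cos t)^N$ gives a polymer partition function. For $|J|^{1/2}<|u|<1$, (5.4) bounds its weights by $(C|J|/|u|^2)^{|F'|}$. Hence the cluster expansion converges on the annulus $K|J|^{1/2}<|u|<1$, for a large constant $K$ independent of $J$. There
$$\log\big(G_L(t)/\cos^Nt\big)=Ns(t)+O(e^{-cL}),\tag{5.7}$$
where $c>0$, the left side is single-valued, and $s$ is analytic and independent of $L$. The error comes from clusters of size proportional to $L$.

By the argument principle, $G_L$ has exactly $N$ zeros $u_1,\dots,u_N$ with $|u|<1$, and all satisfy $|u_i|\le K|J|^{1/2}$. On the circle $|u|=\frac12$, the left side of (5.7) equals $N\big(d\,\alpha(\{e\})/\sin^2u+O(J^2)\big)$. Integrating $u\,G_L'/G_L$ and $u^2G_L'/G_L$ over this circle and using (5.5), we find
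$$\frac1N\sum_iu_i=O(J),\qquad\frac1N\sum_iu_i^2=i\,dJt_n+O(J^2).\tag{5.8}$$
If all the numbers $\operatorname{Im}u_i$ had the same sign, the first relation would give $N^{-1}\sum|\operatorname{Im}u_i|=O(|J|)$. Then $N^{-1}\sum\operatorname{Im}u_i^2=O(|J|^{3/2})$, contradicting the second. So, for small $J$, there are zeros in both open half-planes.

Let $\Gamma$ be the boundary of the half-disc $\{|u|<2K|J|^{1/2},\ \operatorname{Im}u>0\}$. Suppose that no point of its diameter has the property claimed for $t_c$. By compactness, $\Gamma$ has a connected neighborhood $\mathcal U$ in the unit disc that contains a bounded number of zeros of $G_L$. Let $p_L$ be the monic polynomial with these zeros. From now on constants may depend on $J$.

The entire function $G_L/p_L$ has no zeros in $\mathcal U$, and by the maximum principle it is at most $e^{CN}$ in modulus there. By (5.7) it is at least $e^{-CN}$ on a small disc $\Delta$ about the top of $\Gamma$. Harnack's inequality shows that
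$$h_L=\frac1N\,\frac{(G_L/p_L)'}{G_L/p_L}$$
is locally bounded in $\mathcal U$, uniformly in $L$. On $\Delta$ it converges to $s'-\tan t$. By Vitali's theorem it converges on $\mathcal U$ to an analytic function $h$.

The function $p_L\cdot(G_L'/G_L-Nh)$ is analytic in $\mathcal U$ and is $O(N)$ on compact subsets. By (5.7) it is exponentially small in $L$ on $\Delta$. Applying the three-circles theorem along a chain of discs shows that it is exponentially small on every compact subset of $\mathcal U$. Consequently
$$G_L'/G_L-Nh\to0\tag{5.9}$$
uniformly at the points of such a subset that stay a fixed distance from the zeros.

Fix $\eta>0$ such that the closed $2\eta$-neighborhood of $\Gamma$ lies in $\mathcal U$. Suppose that $G_L$ had a zero within $\eta$ of $\Gamma$. Since the number of zeros in $\mathcal U$ is bounded, some circle of radius at most $\eta$ about this zero stays a fixed distance from all of them. Integrating (5.9) over that circle shows that it encloses no zero when $L$ is large, which is absurd.

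We may therefore integrate (5.9) over $\Gamma$. The number of zeros enclosed by $\Gamma$ is
$$\vartheta L^d+o(1),\qquad\text{where }\vartheta=\frac1{2\pi i}\oint_\Gamma h\,du\in[0,1].$$
Thus the distance from $\vartheta L^d$ to the integers tends to zero. Taking the $d$-th finite difference in $L$ gives $d!\,\vartheta\in\mathbb Z$. Taking $L\equiv1\pmod{d!}$ then gives $\vartheta\in\mathbb Z$. So, for large $L$, the curve $\Gamma$ encloses either none or all of the $N$ zeros. This contradicts the presence of zeros in both half-planes. $\square$
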